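\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}_q}

\title{\textbf{The Gapeev--K\"uhn stochastic game driven by an arbitrary L\'evy process.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gapeev--K\"uhn game is played between the holder and the issuer of a perpetual convertible bond. Baurdoux, Kyprianou and Pardo \cite{bkp} solved it for spectrally positive L\'evy processes under an exponential moment condition. We solve it for every L\'evy process and every positive discount rate, with no moment condition. The thresholds and the value are given in terms of the Wiener--Hopf factors. There are at most four parameter regimes. Outside trivial cases, the regime in which both players wait for the share price to reach the call price fills a non-degenerate interval if and only if the process creeps upwards. We settle the question of smooth fit in each regime, and we identify exactly which coupon functions lead to threshold solutions for all L\'evy processes.
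\end{abstract}

\section{Introduction.}

Let $X=(X_t,t\ge0)$ be a real-valued L\'evy process with Gaussian coefficient $b^2$ and L\'evy measure $\Pi$. Stopping times refer to the usual augmentation of its filtration and may be infinite. We write $\p_x,\e_x$ when $X_0=x$ and drop the subscript when $x=0$. Nothing is assumed about $X$: it may have jumps of both signs, it may be monotone or compound Poisson, and $\Pi$ may have atoms. Put
\[
\lambda:=\log\e\big[e^{X_1}\big]\in(-\infty,\infty].
\]
Then $\lambda<\infty$ if and only if $\int_{(1,\infty)}e^u\,\Pi(\ud u)<\infty$; see \cite[Theorem 25.17]{sa}.

Fix $\alpha\ge0$ and $\beta,q,K>0$. Set $k:=\log K$ and $\rho(x):=\alpha+\beta e^x$. The bond pays coupons at rate $\rho(X_t)$. Its holder may exchange it for a share worth $e^{X_t}$, and its issuer may call it by paying $K\vee e^{X_t}$. The discounted pay-offs are
\[
L_t:=e^{-qt+X_t}+\int_0^te^{-qs}\rho(X_s)\,\ud s,\qquad
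U_t:=e^{-qt}(K\vee e^{X_t})+\int_0^te^{-qs}\rho(X_s)\,\ud s,
\]
where only the integrals are retained at $t=\infty$. The holder picks a stopping time $\tau$ to maximize, and the issuer a stopping time $\sigma$ to minimize,
\[
M_x(\tau,\sigma):=\e_x\big[L_\tau\ind_{\{\tau<\sigma\}}+U_\sigma\ind_{\{\sigma\le\tau\}}\big]\in[0,\infty].
\]
A pair $(\tau^*,\sigma^*)$ is a \emph{saddle point} if
\begin{equation}\label{nash}
M_x(\tau,\sigma^*)\le M_x(\tau^*,\sigma^*)\le M_x(\tau^*,\sigma)\qquad\text{for all }\tau,\sigma.
\end{equation}
The middle term is then the \emph{value} $V(x)$ of the game. For $x\ge k$ the pair $(0,0)$ is a saddle point and $V(x)=e^x$, so only $x<k$ needs attention.

Gapeev and K\"uhn \cite{gak} solved the game for a Brownian motion with exponential jumps, through a free boundary problem. Baurdoux, Kyprianou and Pardo \cite{bkp} used scale functions to treat spectrally positive processes with $\lambda<q$, assuming that $\Pi$ has no atoms in the bounded variation case. To our knowledge theirs is the most general solution so far. Aspirot, Mordecki and Sosa \cite{ams} have since proved a verification theorem for Dynkin games driven by general L\'evy processes. It concerns players who stop on disjoint, opposite half-lines, and so it does not cover the present game, in which both stop when $X$ is high.

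We remove all the restrictions of \cite{bkp}. As there, and as in the continuous-path models of \cite{sps,yyyl}, the game is reduced to one-player problems. We solve these by averaging a running pay-off over the infimum of $X$, a method due to Boyarchenko and Levendorski\u{\i} \cite{bl} and related to the earlier work \cite{dlt,mo}. The new step is an exact identity, (\ref{gap}) below, which links the two one-player problems through the creeping of $X$. It shows that their solutions are always compatible, and it determines the regimes.

\section{Main results.}

We first recall three facts from fluctuation theory. Let $\ee$ be an independent exponential time of rate $q$, and let $\overline X$ and $\underline X$ be the running supremum and infimum of $X$. Under $\p$ put
\[
S:=\overline X_{\ee},\qquad I:=\underline X_{\ee},\qquad \mu(q):=\e[e^{I}]\in(0,1].
\]
For $y\in[-\infty,\infty]$ define
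\[
T_y:=\inf\{t\ge0:X_t\ge y\},\qquad T_y^+:=\inf\{t\ge0:X_t>y\},\qquad T:=T_k .
\]

First, by the Wiener--Hopf factorization \cite[Theorem VI.5]{be}, $X_{\ee}-S$ is independent of $S$ and has the law of $I$.

Second, $\p(S=0)=1-\e[e^{-qT_0^+}]$. This vanishes if and only if $0$ is regular for $(0,\infty)$.

Third, $\e[e^{-zS}]=\kappa(q,0)/\kappa(q,z)$ for $z\ge0$, where $\kappa$ is the Laplace exponent of the ascending ladder process. Hence
\begin{equation}\label{gamma}
\gamma(q):=\lim_{z\to\infty}\frac{1}{z\,\e[e^{-zS}]}=\frac{\mathtt d}{\kappa(q,0)},
\end{equation}
where $\mathtt d$ is the drift of the ladder height process. (If $\p(S=0)>0$, both $\gamma(q)$ and $\mathtt d$ are zero.) One says that $X$ \emph{creeps upwards} if $\p(X_{T_y^+}=y)>0$ for some $y>0$. This holds if and only if $\mathtt d>0$; see \cite[Theorem VI.19]{be}. Thus $\gamma(q)>0$ for every $q$ if $X$ creeps upwards, and $\gamma\equiv0$ otherwise.

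The solution is expressed through two functions. For $y\le k$ let
\begin{gather*}
j(y):=\int_{(0,\infty)}(e^{y+u}-K)^+\,\Pi(\ud u),\\
h(y):=\rho(y)-(q-\lambda)e^y,\qquad f(y):=\rho(y)+j(y)-qK,
\end{gather*}
where $h$ is defined only if $\lambda<\infty$. We shall see that $h$ is the rate at which the holder gains by delaying conversion, and $f$ is the rate at which the issuer loses by delaying the call. When $\lambda<\infty$, put
\begin{equation}\label{HF}
H(y):=\e[h(y+I)],\qquad F(y):=\e[f(y+I)],\qquad y\le k.
\end{equation}
Explicitly,
\begin{align*}
H(y)&=\alpha-(q-\lambda-\beta)\mu(q)e^y,\\
F(y)&=\alpha-qK+\beta\mu(q)e^y+\e[j(y+I)].
\end{align*}
We write $H_q,F_q$ when $q$ varies. Although $j(k)$ may be infinite, Lemma \ref{lgap} shows that $F(k)$ is finite and that
\begin{equation}\label{gap}
H_q(k)-F_q(k)=qK\gamma(q).
\end{equation}

\begin{theorem}\label{t1}
If $q\le\alpha/K$ or $\lambda=\infty$, then $(\tau^*,\sigma^*)=(T,0)$ is a saddle point and $V(x)=K\vee e^x$ for all $x$.
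\end{theorem}

In Theorems \ref{t2}--\ref{t4} we are in the remaining case $\lambda<\infty$. We do not require $\lambda<q$.

\begin{theorem}\label{t2}
\begin{enumerate}
\item[(i)] There is a unique $q_0\in[0,\infty)$ such that $H_q(k)$ has the sign of $q_0-q$ for every $q>0$. If $\alpha>0$ then $q_0>(\alpha/K)\vee(\lambda+\beta)$. If $\alpha=0$ then $q_0=(\lambda+\beta)^+$.
\item[(ii)] Let $q\ge q_0$. If $\alpha=0$, then $(0,T)$ is a saddle point and $V(x)=e^x$. If $\alpha>0$, then
\[
a:=\log\frac{\alpha}{(q-\lambda-\beta)\mu(q)}\le k,
\]
the pair $(T_a,T)$ is a saddle point, and
\[
V(x)=e^x+\frac{\alpha}{q}\,\e\big[(1-e^{x+S-a})^+\big],\qquad x\in\R.
\]
\item[(iii)] For $q\ge q_0$ and $\alpha>0$, the value is continuous at $a$ and
\[
V'(a+)-V'(a-)=\frac{\alpha}{q}\,\p(S=0).
\]
Hence smooth fit holds if and only if $0$ is regular for $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t3}
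\begin{enumerate}
\item[(i)] There is a unique $q_1\in[0,q_0]$ such that $F_q(k)$ has the sign of $q_1-q$ for every $q>0$. If $\alpha>0$ then $q_1>\alpha/K$.
\item[(ii)] Suppose $q_0>0$, as is always the case when $\alpha>0$. Then $q_1<q_0$ if and only if $X$ creeps upwards.
\item[(iii)] The pair $(T,T)$ is a saddle point for every $x$ if and only if $q_1\le q\le q_0$. In that case
\[
V(x)=e^x+\frac1q\,\e\big[H(x+S);\,x+S<k\big],\qquad x\in\R.
\]
\item[(iv)] If $X$ creeps upwards and $q_1\le q\le q_0$, then
\[
V'(k-)=K-\frac{H_q(k)}{q\gamma(q)}=-\frac{F_q(k)}{q\gamma(q)}\in[0,K].
\]
This equals $V'(k+)=K$ exactly when $q=q_0$, and it vanishes exactly when $q=q_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t4}
Let $\alpha/K<q<q_1$.
\begin{enumerate}
\item[(i)] The equation $F(c)=0$, that is
\[
\alpha+\beta\mu(q)e^c+\int_{(0,\infty)}\e\big[(e^{c+I+u}-K)^+\big]\,\Pi(\ud u)=qK,
\]
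has exactly one solution $c\in(-\infty,k)$.
\item[(ii)] The pair $(T,T_c)$ is a saddle point. One has $V(x)=K\vee e^x$ for $x\ge c$, and
\[
V(x)=K+\frac1q\,\e\big[F(x+S);\,x+S<c\big],\qquad x<c.
\]
\item[(iii)] The value is continuous at $c$, with $V'(c+)=0$ and
\[
V'(c-)=\frac{F'(c-)}{q}\,\p(S=0),\qquad\text{where }0<F'(c-)<\infty.
\]
Hence smooth fit holds if and only if $0$ is regular for $(0,\infty)$.
\end{enumerate}
\end{theorem}

The four regimes are instances of a single formula, which holds for more general coupons. Replace $\alpha+\beta e^x$ by a Borel function $\rho:\R\to[0,\infty)$ in the definitions of $L,U,h,f$ and in (\ref{HF}), and consider the condition

\medskip
(C): $\rho(x)$ is non-decreasing and $e^{-x}\rho(x)$ is non-increasing.
\medskip

\noindent In words, as the share price rises the coupon does not fall and its ratio to the share price does not rise. The coupon $\alpha+\beta e^x$ satisfies (C), also when $\beta=0$, and (C) is preserved by caps and floors. Under (C) and when $\lambda<\infty$, define
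\begin{equation}\label{ac}
a:=\inf\{y<k:H(y)\le0\},\qquad c:=\inf\{y<k:F(y)\ge0\},
\end{equation}
with $\inf\emptyset:=k$. These lie in $[-\infty,k]$ and extend the thresholds of Theorems \ref{t2} and \ref{t4}.

\begin{theorem}\label{t5}
\begin{enumerate}
\item[(i)] Assume (C). If $\lambda=\infty$, the conclusion of Theorem \ref{t1} holds. If $\lambda<\infty$, then $a\vee c=k$, the pair $(T_a,T_c)$ is a saddle point, and
\[
V(x)=e^x+\frac1q\,\e\big[H^+(x+S)-F^+(x+S);\,x+S<k\big],\qquad x\in\R.
\]
\item[(ii)] Assume (C) and $\lambda<\infty$. Every saddle point $(\tau,\sigma)$ satisfies $\tau\wedge\sigma\ge T_{a\wedge c}$ a.s. If neither $H$ nor $F$ vanishes on a non-empty open interval, then also $\tau\wedge\sigma\wedge T\le T^+_{a\wedge c}$ a.s.
\item[(iii)] Conversely, suppose that for every L\'evy process and all $q,K>0$ some pair $(T_y,T_z)$, with $y,z\in[-\infty,\infty]$, is a saddle point for all $x$. Then $\rho$ satisfies (C).
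\end{enumerate}
\end{theorem}

For the coupon $\alpha+\beta e^x$ with $\beta>0$, the proviso in (ii) fails only when $\alpha=0$ and $q=\lambda+\beta$.

To compare with \cite{bkp}, let $X$ be spectrally positive and not a subordinator. Let $\Phi$ be the positive root of $\log\e[e^{-zX_1}]=q$. Then $-I$ is exponential with rate $\Phi$, so $\mu(q)=\Phi/(\Phi+1)$, and $\gamma(q)=\Phi b^2/(2q)$; see \cite[Chapter 8]{ky}. Substituting gives the thresholds and critical rates of \cite{bkp}, now without the assumption $\lambda<q$.

In \cite{bkp} the interval $[q_1,q_0]$ is non-degenerate when $b^2>0$, and smooth fit at the thresholds holds when $X$ has unbounded variation. Neither criterion is the right one in general. A process of bounded variation with positive drift creeps upwards and has $0$ regular for $(0,\infty)$, so it shows both features. Processes of unbounded variation with $b^2=0$ may also creep upwards, and Vigon's integral test \cite{vi} decides this from $\Pi$. The link between smooth fit and regularity is the one found by Alili and Kyprianou \cite{ak} for the American put.

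For spectrally negative $X$ with non-monotone paths the solution is elementary. Let $\phi$ be the positive root of $\log\e[e^{zX_1}]=q$. Then $S$ is exponential with rate $\phi$, and
\[
j\equiv0,\qquad \gamma(q)=\frac1\phi,\qquad \mu(q)=\frac{q(\phi-1)}{\phi(q-\lambda)},\qquad e^{c}=\frac{qK-\alpha}{\beta\mu(q)},
\]
the last formula referring to Theorem \ref{t4}. Put $R(z):=1-(\phi e^{-z}-e^{-\phi z})/(\phi-1)$, and take limits in these expressions if $\phi=1$. Then
\[
V(x)=e^x+\frac\alpha q R(a-x)\quad(x\le a),\qquad V(x)=K-\Big(K-\frac\alpha q\Big)R(c-x)\quad(x\le c)
\]
in Theorems \ref{t2} and \ref{t4} respectively.

Section 3 solves the two one-player problems and combines them in a verification lemma. Sections 4--8 then prove the theorems in turn.

\section{Reduce and verify}

In this section $\rho$ is any function satisfying (C), and $x<k$. Note that $\rho$ is continuous, because $\rho(y)\le\rho(z)\le e^{z-y}\rho(y)$ for $y\le z$. We shall repeatedly use that $L_T=U_T$, including on $\{T=\infty\}$. This gives
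\begin{equation}\label{stop}
M_x(\tau,T)=\e_x[L_{\tau\wedge T}],\qquad M_x(T,\sigma)=\e_x[U_{\sigma\wedge T}].
\end{equation}

\begin{lemma}\label{lred}
Let $\theta\le T$ be a stopping time.
\begin{enumerate}
\item[(i)] Whether or not $\lambda$ is finite,
\[
\e_x[U_\theta]=K+\e_x\int_0^\theta e^{-qt}f(X_t)\,\ud t .
\]
\item[(ii)] If $\lambda<\infty$, then $\e_x\int_0^Te^{-qt}(|f|+|h|)(X_t)\,\ud t<\infty$ and
\[
\e_x[L_\theta]=e^x+\e_x\int_0^\theta e^{-qt}h(X_t)\,\ud t .
\]
\end{enumerate}
\end{lemma}

\noindent{\it Proof:} (i) We have
\[
U_\theta=K+\int_0^\theta e^{-qt}\big(\rho(X_t)-qK\big)\ud t+e^{-q\theta}(e^{X_\theta}-K)^+\ind_{\{\theta<\infty\}}.
\]
Since $X_t<k$ for $t<\theta$, the last term is non-zero only if $X$ jumps above $k$ at time $\theta$. It therefore equals
\[
\sum_{0<t\le\theta}e^{-qt}\big(e^{X_{t-}+\Delta X_t}-K\big)^+\ind_{\{\Delta X_t>0\}}.
\]
By the compensation formula, the mean of this sum is $\e_x\int_0^\theta e^{-qt}j(X_t)\,\ud t\in[0,\infty]$.

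(ii) Let $Z:=e^{-qT+X_T}\ind_{\{T<\infty\}}$. As $X_{T-}\le k$,
\[
Z\le e^{k+1}+K\sum_{t>0}e^{-qt+\Delta X_t}\ind_{\{\Delta X_t>1\}}.
\]
Hence $\e_x[Z]\le e^{k+1}+(K/q)\int_{(1,\infty)}e^u\,\Pi(\ud u)<\infty$. By the proof of (i), $\e_x\int_0^Te^{-qt}j(X_t)\,\ud t\le\e_x[Z]$. The integrability claim follows, since $\rho$ and $h$ are bounded on $(-\infty,k]$.

Because $\e[e^{X_t}]=e^{\lambda t}$, the process
\[
N_t:=e^{-qt+X_t}+(q-\lambda)\int_0^te^{-qs+X_s}\,\ud s
\]
is a martingale. Moreover $|N_{t\wedge\theta}|\le K+Z+|q-\lambda|K/q$, and on $\{\theta=\infty\}$ we have $e^{-qt+X_t}\le Ke^{-qt}\to0$. Let $t\to\infty$ in $\e_x[N_{t\wedge\theta}]=e^x$ and add the coupons to obtain the formula. \hfill$\square$

\bigskip

For the rest of this section assume $\lambda<\infty$. Then $j$ is finite, continuous and non-decreasing on $(-\infty,k)$, with $j(-\infty)=0$. So $F$ is finite, continuous and non-decreasing there, and $F(y)\uparrow F(k)\le\infty$ as $y\uparrow k$ by monotone convergence. The function $H$ is continuous on $(-\infty,k]$, and
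\[
e^{-y}H(y)=\e\big[e^{I}\,e^{-(y+I)}\rho(y+I)\big]-(q-\lambda)\mu(q)
\]
is non-increasing by (C). In particular, if $H(y)\le0$ and $y\le z\le k$, then $H(z)\le e^{z-y}H(y)\le H(y)$.

Let $(g,G,y^*)$ stand for either $(h,H,a)$ or $(-f,-F,c)$, with $a,c$ as in (\ref{ac}). We have just shown that
\begin{equation}\label{shape}
G>0\text{ on }(-\infty,y^*),\qquad G\text{ is non-positive and non-increasing on }[y^*,k).
\end{equation}
The next lemma is a version, stopped at $T$, of the argument of \cite{bl}. Write $\overline X_{s,t}:=\sup_{s\le u\le t}X_u$.

\begin{lemma}\label{lone}
\begin{enumerate}
\item[(i)] For $y\in[-\infty,k]$ and any stopping time $\theta\le T_y$,
\[
\e_x\int_\theta^{T_y}e^{-qt}g(X_t)\,\ud t=\frac1q\,\e_x\big[G(\overline X_{\theta,\ee});\,\theta\le\ee<T_y\big].
\]
For $\theta=0$ the right-hand side equals $q^{-1}\e[G(x+S);\,x+S<y]$.
\item[(ii)] For any stopping time $\theta\le T$,
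\begin{equation}\label{opt}
\e_x\int_0^\theta e^{-qt}g(X_t)\,\ud t\le\frac1q\,\e\big[G^+(x+S);\,x+S<k\big],
\end{equation}
with equality for $\theta=T_{y^*}$.
\item[(iii)] If equality holds in (\ref{opt}), then $\theta\ge T_{y^*}$ a.s. If in addition $G$ vanishes on no open interval, then $\theta\le T^+_{y^*}$ a.s.
\end{enumerate}
\end{lemma}

\noindent{\it Proof:} (i) We may assume $x<y$. By quasi-left-continuity, $T_{y-1/n}\uparrow T_y$ a.s. Hence, almost surely, $t<T_y$ if and only if $\overline X_t<y$. For $\theta=0$ the left-hand side is therefore
\[
\frac1q\,\e\big[g\big(x+S+(X_{\ee}-S)\big);\,x+S<y\big]=\frac1q\,\e\big[G(x+S);\,x+S<y\big],
\]
by the Wiener--Hopf factorization. All terms are integrable by Lemma \ref{lred}(ii).

For general $\theta$, apply the strong Markov property at $\theta$ and the lack of memory of $\ee$. Both sides then equal $\e_x[e^{-q\theta}w(X_\theta);\,\theta<T_y]$, where $w(z):=q^{-1}\e[G(z+S);\,z+S<y]$.

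(ii) Write $\int_0^\theta=\int_0^T-\int_\theta^T$ and apply (i) to both terms. The right-hand side of (\ref{opt}) minus the left-hand side equals $q^{-1}\e_x[A+B;\,\ee<T]$, where
\[
A:=G^-(\overline X_{\ee})-G^-(\overline X_{\theta,\ee})\ind_{\{\theta\le\ee\}},\qquad
B:=G^+(\overline X_{\theta,\ee})\ind_{\{\theta\le\ee\}}.
\]
By (\ref{shape}), $G^-$ is non-negative and non-decreasing, so $A\ge0$. Clearly $B\ge0$, and (\ref{opt}) follows. Equality for $\theta=T_{y^*}$ is a consequence of (i) and (\ref{shape}).

(iii) Equality forces $A=B=0$ a.s. on $\{\ee<T\}$. On $\{\theta\le\ee<T_{y^*}\}$ we have $B>0$, so this event is null. As $\ee$ is independent of $X$ and has a positive density, $\theta\ge T_{y^*}$ a.s. If $G$ vanishes on no open interval, then $G<0$ on $(y^*,k)$. In that case $A>0$ on $\{T^+_{y^*}<\ee<\theta\}$, and $\theta\le T^+_{y^*}$ a.s. follows in the same way. \hfill$\square$

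\begin{lemma}\label{lgap}
For every $x<k$,
\begin{equation}\label{link}
q(K-e^x)=\e\big[(H-F)(x+S);\,x+S<k\big].
\end{equation}
Moreover $F(k)<\infty$, identity (\ref{gap}) holds, and
\begin{equation}\label{small}
\lim_{\epsilon\downarrow0}\frac{\epsilon}{\p(S<\epsilon)}=\gamma(q).
\end{equation}
\end{lemma}

\noindent{\it Proof:} Evaluating both sides of $\e_x[L_T]=\e_x[U_T]$ by Lemmas \ref{lred} and \ref{lone}(i) gives (\ref{link}).

Put $D:=H-F$ and take $x=k-\epsilon$. Since $T_\epsilon>0$ $\p$-a.s., we have $\p(S<\epsilon)>0$, and (\ref{link}) becomes
\[
\frac{qK(1-e^{-\epsilon})}{\p(S<\epsilon)}=\e\big[D(k-\epsilon+S)\,\big|\,S<\epsilon\big].
\]
The right-hand side is an average of values of $D$ on $[k-\epsilon,k)$. It therefore tends to $D(k)\in[-\infty,\infty)$ as $\epsilon\downarrow0$. The left-hand side is positive. Hence $D(k)\in[0,\infty)$, and $\epsilon/\p(S<\epsilon)$ converges to $\ell:=D(k)/(qK)$.

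To identify $\ell$, note that as $z\to\infty$,
\[
z\,\e[e^{-zS}]=\int_0^\infty ve^{-v}\,\frac{\p(S<v/z)}{v/z}\,\ud v\longrightarrow\frac1\ell .
\]
If $\ell>0$ this follows by dominated convergence, since $\p(S<y)/y$ is then bounded on $(0,\infty)$. If $\ell=0$ it follows by Fatou's lemma. Comparison with (\ref{gamma}) gives $\ell=\gamma(q)$. \hfill$\square$

\begin{lemma}[Verification Lemma]\label{lver}
We have $a\vee c=k$, and $(T_a,T_c)$ is a saddle point. The value is
\begin{align}
V(x)&=e^x+\frac1q\,\e\big[H(x+S);\,x+S<a\big]&&\text{if }c=k,\label{va}\\
V(x)&=K+\frac1q\,\e\big[F(x+S);\,x+S<c\big]&&\text{if }a=k.\label{vc}
\end{align}
\end{lemma}

\noindent{\it Proof:} If $a\vee c<k$, then $H\le0\le F$ on $(a\vee c,k)$. This contradicts (\ref{link}) for a starting point in that interval.

{\bf The case $c=k$.} Here $F<0$ on $(-\infty,k)$. By (\ref{stop}) and Lemmas \ref{lred} and \ref{lone}, for every $\tau$,
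\[
M_x(\tau,T)=\e_x[L_{\tau\wedge T}]\le\e_x[L_{T_a}]=M_x(T_a,T),
\]
and $\e_x[L_{T_a}]$ is the right-hand side of (\ref{va}).

Given $\sigma$, put $\theta:=\sigma\wedge T_a$. The pay-off of $(T_a,\sigma)$ is $U_\theta-(U_{T_a}-L_{T_a})\ind_{\{T_a<\sigma\}}$, and $U\ge L$. Hence, by Lemmas \ref{lred} and \ref{lone}(i),
\begin{equation}\label{dev1}
\begin{split}
M_x(T_a,\sigma)-\e_x[L_{T_a}]&\ge\e_x[U_\theta]-\e_x[U_{T_a}]\\
&=-\frac1q\,\e_x\big[F(\overline X_{\theta,\ee});\,\theta\le\ee<T_a\big]\ge0 .
\end{split}
\end{equation}
This proves (\ref{nash}).

{\bf The case $a=k$.} Here $H>0$ on $(-\infty,k)$. The same lemmas, with $g=-f$, give for every $\sigma$
\[
M_x(T,\sigma)=\e_x[U_{\sigma\wedge T}]\ge\e_x[U_{T_c}]=M_x(T,T_c),
\]
and $\e_x[U_{T_c}]$ is the right-hand side of (\ref{vc}).

Given $\tau$, put $\theta:=\tau\wedge T_c$. The pay-off of $(\tau,T_c)$ is $L_\theta+(U_{T_c}-L_{T_c})\ind_{\{T_c\le\tau\}}$. Hence
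\begin{equation}\label{dev2}
\begin{split}
\e_x[U_{T_c}]-M_x(\tau,T_c)&\ge\e_x[L_{T_c}]-\e_x[L_\theta]\\
&=\frac1q\,\e_x\big[H(\overline X_{\theta,\ee});\,\theta\le\ee<T_c\big]\ge0,
\end{split}
\end{equation}
and (\ref{nash}) holds again. \hfill$\square$

\section{Proof of Theorem \ref{t1}}

Let $x<k$. If $q\le\alpha/K$ then $f\ge0$. If $\lambda=\infty$ then $j\equiv\infty$, so again $f\ge0$. By (\ref{stop}) and Lemma \ref{lred}(i), $M_x(T,\sigma)\ge K$ for every $\sigma$. Since $M_x(\tau,0)=K$ for every $\tau$, the pair $(T,0)$ is a saddle point with value $K$. \hfill$\square$

\section{Proof of Theorem \ref{t2}}

In this and the next two sections $\rho(x)=\alpha+\beta e^x$ with $\beta>0$. In particular $F$ is strictly increasing.

{\bf The critical rate.} The function $\mu(q)=\int_0^\infty qe^{-qt}\e[e^{\underline X_t}]\,\ud t$ is positive and continuous. It is non-decreasing, because $\e[e^{\underline X_t}]$ is non-increasing in $t$. Therefore
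\[
H_q(k)=\alpha-K(q-\lambda-\beta)\mu(q)
\]
is continuous in $q$, is positive for $0<q<\lambda+\beta$, and decreases strictly to $-\infty$ on $((\lambda+\beta)^+,\infty)$. This gives the existence and uniqueness of $q_0$, and its value when $\alpha=0$.

Let $\alpha>0$. For $0<q\le\lambda+\beta$ we have $H_q(k)\ge\alpha>0$. For $0<q\le\alpha/K$, identity (\ref{gap}) gives $H_q(k)\ge F_q(k)>0$. This proves (i).

{\bf The saddle point.} Let $q\ge q_0$. By (\ref{gap}), $F(k)\le H(k)\le0$, so $c=k$ in (\ref{ac}). If $\alpha=0$, then $H\le0$ everywhere and (\ref{ac}) gives $a=-\infty$. If $\alpha>0$, then $H(y)=\alpha(1-e^{y-a})$ with $a\le k$ as in the statement. In both cases (ii) follows from Lemma \ref{lver}.

{\bf Smooth and continuous fit.} We have $V(x)=e^x$ for $x\ge a$. For $\epsilon>0$,
\[
\frac{V(a-\epsilon)-e^{a-\epsilon}}{\epsilon}=\frac\alpha q\,\e\left[\frac{(1-e^{S-\epsilon})^+}{\epsilon}\right].
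\]
The integrand is at most $1$ and tends to $\ind_{\{S=0\}}$ as $\epsilon\downarrow0$. Hence $V$ is continuous at $a$ and $V'(a-)=e^a-(\alpha/q)\p(S=0)$. \hfill$\square$

\section{Proof of Theorem \ref{t3}}

{\bf The critical rate.} We have
\[
\frac{F_q(k)}{q}=\frac\alpha q-K+\int_0^\infty e^{-qt}\,\e\big[\beta Ke^{\underline X_t}+j(k+\underline X_t)\big]\,\ud t .
\]
The integrand is positive, and by Lemma \ref{lgap} the integral is finite for every $q>0$. So $F_q(k)/q$ is continuous and strictly decreasing in $q$, with limit $-K$ at infinity. This gives a unique $q_1\in[0,\infty)$ with the stated sign property. If $\alpha>0$, the expression is positive at $q=\alpha/K$, so $q_1>\alpha/K$. For $q>q_0$ we have $F_q(k)\le H_q(k)<0$, so $q_1\le q_0$. This proves (i).

If $q_0>0$, then $H_{q_0}(k)=0$, and (\ref{gap}) gives
\[
F_{q_0}(k)=-q_0K\gamma(q_0).
\]
Thus $q_1<q_0$ if and only if $\gamma(q_0)>0$, which is (ii).

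{\bf The saddle point.} Let $q_1\le q\le q_0$ and $x<k$. Then $F(k)\le0\le H(k)$. As $F(y)$ is non-decreasing and $e^{-y}H(y)$ is non-increasing, $F\le0\le H$ on $(-\infty,k)$. By Lemmas \ref{lred} and \ref{lone}(i), every stopping time $\theta\le T$ satisfies
\[
\e_x[L_\theta]\le\e_x[L_T]=\e_x[U_T]\le\e_x[U_\theta].
\]
In view of (\ref{stop}), $(T,T)$ is a saddle point. Its value $\e_x[L_T]$ is the stated expression.

If $q>q_0$, then $H<0$ on an interval $(k-\epsilon,k)$. For $x$ in this interval, $M_x(T,T)<e^x=M_x(0,T)$. If $q<q_1$, then $F>0$ on such an interval, and there $M_x(T,T)>K=M_x(T,0)$. In both cases (\ref{nash}) fails for $(T,T)$, and (iii) is proved.

{\bf The derivative at $k$.} Using $V(x)=\e_x[U_T]$, we obtain
\[
\frac{V(k)-V(k-\epsilon)}{\epsilon}=-\frac1q\,\frac{\p(S<\epsilon)}{\epsilon}\,\e\big[F(k-\epsilon+S)\,\big|\,S<\epsilon\big].
\]
If $X$ creeps upwards, this tends to $-F(k)/(q\gamma(q))$ by (\ref{small}). By (\ref{gap}) the limit also equals $K-H(k)/(q\gamma(q))$. The remaining claims in (iv) follow from the signs of $H_q(k)$ and $F_q(k)$. \hfill$\square$

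\section{Proof of Theorem \ref{t4}}

{\bf The threshold and the saddle point.} The function $F$ is continuous and strictly increasing. We have $F(-\infty)=\alpha-qK<0$, and $F(k)>0$ because $q<q_1$. So $F$ has a unique zero $c<k$, which proves (i). Lemma \ref{lver} then gives $a=k$, the saddle point $(T,T_c)$ and the formula in (ii).

{\bf Smooth and continuous fit.} Since $V=K$ on $[c,k]$, we have $V'(c+)=0$. For $0<s<K$,
\[
F(\log s)=\alpha-qK+\beta\mu(q)s+\int_{(0,\infty)}\e\big[(se^{I+u}-K)^+\big]\,\Pi(\ud u).
\]
The integral is a finite, convex, non-decreasing function of $s$. Hence $F'(c-)$ exists, is finite, and is at least $\beta\mu(q)e^c>0$. By (ii),
\[
q\,\frac{V(c)-V(c-\epsilon)}{\epsilon}=\frac{-F(c-\epsilon)}{\epsilon}\,\p(S=0)+\e\left[\frac{-F(c-\epsilon+S)}{\epsilon};\,0<S<\epsilon\right].
\]
As $\epsilon\downarrow0$, the first term tends to $F'(c-)\p(S=0)$. The second lies between $0$ and $-\epsilon^{-1}F(c-\epsilon)\,\p(0<S<\epsilon)$, so it tends to $0$. This proves (iii). \hfill$\square$

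\section{Proof of Theorem \ref{t5}}

Parts (i) and (ii) are immediate for $x\ge k$, so in proving them we take $x<k$.

{\bf The value.} For $\lambda=\infty$, the proof of Theorem \ref{t1} applies unchanged. For $\lambda<\infty$, Lemma \ref{lver} leaves only the formula to be checked. If $c=k$, then $F^+=0$ on $(-\infty,k)$ and the formula is (\ref{va}). If $a=k$, then $H^+=H$ on $(-\infty,k)$, and (\ref{vc}) and (\ref{link}) give
\[
V(x)=e^x+\frac1q\,\e\big[(H-F-F^-)(x+S);\,x+S<k\big].
\]
Since $F+F^-=F^+$, this proves (i).

{\bf Other saddle points.} If $(\tau,\sigma)$ is a saddle point, then
\[
M_x(T_a,\sigma)\le M_x(\tau,\sigma)\le M_x(\tau,T_c)\le V(x)\le M_x(T_a,\sigma),
\]
so all these quantities are equal.

Suppose $c=k$. Then $\theta=\tau\wedge T$ gives equality in (\ref{opt}) with $g=h$. By Lemma \ref{lone}(iii), $\tau\ge T_a$ a.s., and $\tau\wedge T\le T_a^+$ a.s. under the additional hypothesis. Equality also holds in (\ref{dev1}). As $F<0$ on $(-\infty,k)$, this forces $\sigma\ge T_a$ a.s.

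Suppose $a=k$. Then $\theta=\sigma\wedge T$ gives equality in (\ref{opt}) with $g=-f$. So $\sigma\ge T_c$ a.s., and $\sigma\wedge T\le T_c^+$ a.s. under the additional hypothesis. Equality in (\ref{dev2}) forces $\tau\ge T_c$ a.s. This proves (ii).

{\bf Necessity of (C).} It suffices to use the constant process, $X_t=x$ for all $t$ under $\p_x$. Let $(T_y,T_z)$ be a saddle point for all $x$. Each of $T_y,T_z$ is either $0$ or $\infty$, and for $x<k$,
\[
M_x(\tau,0)=K,\qquad M_x(0,\infty)=e^x,\qquad M_x(\infty,\infty)=\rho(x)/q .
\]
Inserting these in (\ref{nash}) gives the following for $x<k$.
\begin{itemize}
\item If $\rho(x)>qK$, then $z\le x$. Otherwise $T_z=\infty$, and by never stopping the holder would obtain more than $K=M_x(T_y,0)$.
\item If $\rho(x)<qK$, then $x<z$. Otherwise the value would be $K$, whereas $M_x(T_y,\infty)<K$.
\item If $\rho(x)<qK$, so that $T_z=\infty$, then $\rho(x)<qe^x$ implies $y\le x$, and $\rho(x)>qe^x$ implies $x<y$.
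\end{itemize}
Now let $x_1<x_2$. If $\rho(x_1)>\rho(x_2)$, choose $K>e^{x_2}$ and then $q$ with $\rho(x_2)<qK<\rho(x_1)$. The first two points give $z\le x_1<x_2<z$, a contradiction.

If $e^{-x_1}\rho(x_1)<e^{-x_2}\rho(x_2)$, choose $q$ strictly between these two numbers, and then $K>\max\{e^{x_2},\rho(x_1)/q,\rho(x_2)/q\}$. The third point gives $y\le x_1<x_2<y$, again a contradiction. Hence (C) holds. \hfill$\square$

\end{document}
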